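\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Double decompositions of trigonometric polynomials]
{On double decompositions of trigonometric polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pakovich's description of the solutions of
$P_1\circ w_1=P_2\circ w_2$, where $P_1,P_2$ are real polynomials and $w_1,w_2$ are real
trigonometric polynomials. The proof uses L\"uroth's theorem, expansions at the poles, and a
count of critical points. It assumes neither the decomposition theory of Laurent polynomials nor
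Ritt's second theorem. We also restore a real form of the Chebyshev solutions that is missing
from the original statement.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial can sometimes be written as a composition in two essentially different ways. Over
$\C$, Ritt \cite{ritt} found all the reasons for this. After common left and right factors are
removed and linear changes are made, only the identities
$$z^n\circ z^rR(z^n)=z^rR^n(z)\circ z^n,\qquad T_n\circ T_m=T_m\circ T_n$$
remain, where $R$ is a polynomial and $T_n$ is the Chebyshev polynomial of degree $n$. This
result is known as Ritt's second theorem.

Multiple decompositions govern the polynomial moment problem \cite{pm}, which comes from the
center problem for the Abel equation. For Abel equations with periodic coefficients, the
corresponding moment problem leads to the equation
\begin{equation}\label{main}
P_1\circ w_1=P_2\circ w_2,\qquad P_1,P_2\in\R[z],\quad w_1,w_2\in\R_t[\theta],
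\end{equation}
where $\R_t[\theta]=\R[\cos\theta,\sin\theta]$. Its solutions were described by Pakovich
\cite{trig}. The purpose of this paper is to give a simpler proof of his theorem.

For $\eps=\pm1$, define $T_{n,\eps}\in\R[z]$ by
$$T_{n,\eps}\left(\frac{u+\eps u^{-1}}2\right)=\frac{u^n+\eps^nu^{-n}}2 .$$
These are rescaled Dickson polynomials: $T_{n,1}=T_n$ and $T_{n,-1}(z)=i^{-n}T_n(iz)$.

\begin{theorem}\label{thm}
Let $P_1,P_2,w_1,w_2$ be non-constant and satisfy \eqref{main}. Then, after interchanging the
indices if necessary, we can write
$$P_j=U\circ A_j\circ\mu_j,\qquad w_j=\mu_j^{-1}\circ v_j\circ W,\qquad j=1,2,$$
where $U,\mu_1,\mu_2\in\R[z]$, $\deg\mu_1=\deg\mu_2=1$, and $W$ and the identity
$A_1\circ v_1=A_2\circ v_2$ are of one of the following types.

\smallskip\noindent
{\rm 1.} $W\in\R_t[\theta]$, and the identity is either
\begin{equation}\tag{1a}
z^n\circ z^rR(z^n)=z^rR^n(z)\circ z^n,
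\end{equation}
with $R\in\R[z]$, $r\ge0$, $n\ge1$, $\gcd(n,r)=1$, or
\begin{equation}\tag{1b}
T_{n,\eps^m}\circ T_{m,\eps}=T_{m,\eps^n}\circ T_{n,\eps},
\end{equation}
with $\eps=\pm1$, $m,n\ge1$, $\gcd(m,n)=1$.

\smallskip\noindent
{\rm 2.} $W(\theta)=k\theta+b$ with $k\in\N$, $b\in\R$, and the identity is either
\begin{equation}\tag{2a}
z^2\circ\bigl(\cos\theta\,S(\sin\theta)\bigr)=(1-z^2)S^2(z)\circ\sin\theta,
\end{equation}
with $S\in\R[z]$, or
\begin{equation}\tag{2b}
-T_{nl}\circ\cos\left(\frac{(2s+1)\pi}{nl}+m\theta\right)=T_{ml}\circ\cos n\theta,
\end{equation}
with $m,n\ge1$, $\gcd(m,n)=1$, $l>1$, $0\le s<nl$.
\end{theorem}

This is Theorem 1.1 of \cite{trig}, whose $\widetilde P_j$ are our $A_j\circ\mu_j$, with one
necessary correction. The statement there (we refer to the arXiv version) has only $\eps=1$ in
(1b). The two signs are equivalent over $\C$, but not over $\R$. For example, the polynomials
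$$P_1=T_{3,-1}=4z^3+3z,\qquad P_2=T_{5,-1}=16z^5+20z^3+5z$$
commute, so $w_1=P_2(\cos\theta)$ and $w_2=P_1(\cos\theta)$ satisfy \eqref{main}. The degrees
$3$ and $5$ force $\deg U=1$ and exclude (2a) and (2b). In (1a), and in (1b) with $\eps=1$, the
polynomial $A_1$ would have a real critical point, whereas $P_1$ and $P_2$ have none. It is well
known that Ritt's theorem needs Dickson polynomials over fields that are not algebraically closed
\cite{za}. All other cases and parameter ranges above are exactly those of \cite{trig}.

The proof in \cite{trig} quotes Ritt's second theorem and the classification of double
decompositions of complex Laurent polynomials, and then descends to $\R$ by means of
imprimitivity systems. That classification is proved in \cite{pak}, and in \cite{zieve} it is
derived from the theorem of Bilu and Tichy \cite{bt}. Both routes need a genus computation for
irreducible curves $P_1(X)=P_2(Y)$. For reducible curves they also need Fried's theorem on Galois
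closures \cite{fr1}, followed by Bilu's theorem on quadratic factors \cite{bilu} or a substitute
for it.

We use none of these results. The common left factor $U$ is found by taking polynomial parts of
fractional powers of $P_1$ and $P_2$. The reducible case is then settled by comparing one leading
coefficient at the two poles (Proposition \ref{big}); we have not seen this argument elsewhere.
The irreducible case, Ritt's theorem included, follows from a single count of critical points.
The sporadic complex solution never has to be computed, because it is excluded by looking at a
real minimum and a real maximum.

Several ingredients are borrowed. Lemma \ref{lur} and its proof are essentially those of
\cite[Lemma 2.3]{trig}; see also \cite{cgm,ggl}. Lemma \ref{pell} is a case of the known
description of the decompositions of $z^n+z^{-n}$ \cite{zieve}. In Lemma \ref{min}, the
coprimality is an instance of Abhyankar's lemma (compare \cite{int}), and the polynomial case is
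due to Engstrom \cite{en}. Polynomial parts of roots are a standard tool in decomposition problems
\cite{kl}, and expansions at two points at infinity are used for a related question in Zannier's
appendix to \cite{hi}. The counting in Lemmas \ref{count} and \ref{tight} goes back to Ritt and
Fried \cite{ritt,fr2}. The versions closest to ours are in \cite{bt}, \cite{pak} and the appendix
of \cite{zm}. Everything we need is proved below, except L\"uroth's theorem: a subfield of $K(t)$
properly containing $K$ has the form $K(w)$.

In Section 2 we remove the common right and left factors and treat the reducible case. In Section
3 we count critical points and prove Theorem \ref{thm}.

\section{Decompositions of trigonometric and Laurent polynomials}

Setting $z=e^{i\theta}$, we identify $\R_t[\theta]$ with the ring of Laurent polynomials $w$ such
that $w(1/\bar z)=\overline{w(z)}$. A non-constant element of this ring has poles of equal order
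at $0$ and $\infty$. The quotient field of $\R_t[\theta]$ is $\R(\tan(\theta/2))$, and its
elements have the same symmetry.

\begin{lemma}\label{lur}
Non-constant $w_1,w_2\in\R_t[\theta]$ can be written as $w_1=x\circ W$, $w_2=y\circ W$, where
$\C(x,y)=\C(z)$ and either $x,y\in\R[z]$ and $W\in\R_t[\theta]$, or $x,y\in\R_t[\theta]$ and
$W(\theta)=k\theta$, $k\in\N$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem $\R(w_1,w_2)=\R(w)$, so $w_1=x\circ w$ and $w_2=y\circ w$ with
$x,y\in\R(z)$ generating $\R(z)$. The poles of $w_1$ and of $w_2$ are $0$ and $\infty$. Hence
$x$ and $y$ both have the set of poles $\{w(0),w(\infty)\}$, and the preimage of this set under
$w$ is $\{0,\infty\}$. The values $w(0)$ and $w(\infty)$ are conjugate.

If they are equal, a real M\"obius change of $w$ makes them infinite. Then $x,y\in\R[z]$ and
$w\in\R_t[\theta]$. If they differ, then $(w-w(0))/(w-w(\infty))$ has its only zero at $0$ and its
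only pole at $\infty$, so it equals $cz^k$. Thus $\C(w_1,w_2)=\C(z^k)$, which is the second
alternative.
\end{proof}

We call a Laurent polynomial a \emph{harmonic} if it has the form
$\lambda z^m+\mu+\lambda'z^{-m}$ with $m\ge1$ and $\lambda\lambda'\ne0$. All solutions of
Chebyshev type will be recognized by the next lemma.

\begin{lemma}\label{pell}
Let $x$ be a Laurent polynomial with poles of order $m\ge1$ at both $0$ and $\infty$, and let
$A\in\C[X]$ be non-constant. If $A(x)=s+t$, where $s,t$ are Laurent polynomials whose product is a
non-zero constant, then $x$ is a harmonic.
\end{lemma}

\begin{proof}
Being units of $\C[z,1/z]$, the functions $s$ and $t$ are monomials, and their exponents are
$\pm m\deg A$. So if $\omega^m=1$ and $\tilde x(z)=x(\omega z)$, then $A(\tilde x)=A(x)$. Since
$\tilde x/x\to1$ at $\infty$, the polynomial $(A(X)-A(Y))/(X-Y)$ evaluated at $(\tilde x,x)$ is
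asymptotic to $A'(x)$, and so is not identically zero. Hence $\tilde x=x$, and $x$ is a Laurent
polynomial in $z^m$.
\end{proof}

From now on we fix a solution of \eqref{main} and a pair $x,y$ given by Lemma \ref{lur}. Thus
$$P_1(x)=P_2(y),\qquad \C(x,y)=\C(z).$$
The functions $x$ and $y$ have the same poles. Let $\nu$ be their number: $\nu=1$ in the first
alternative of Lemma \ref{lur}, and $\nu=2$ in the second. Let $m$ and $n$ be the orders of $x$
and $y$ at each pole, so that $\deg x=\nu m$ and $\deg y=\nu n$. For a pole $\xi$, put
$$\zeta_\xi=\lim_{z\to\xi}y^m/x^n\ne0 .$$
If $\nu=2$, then $\zeta_0=\overline{\zeta_\infty}$. By a \emph{relation} we mean a pair $(A,B)$ of
non-constant complex polynomials with $A(x)=B(y)$. We write $[f]$ for the polynomial part of a
Laurent series $f$ at infinity.

\begin{lemma}\label{min}
The numbers $m$ and $n$ are coprime. If $\nu=2$, then $\zeta_0/\zeta_\infty$ is a root of unity of
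order $l\ge2$; if $\nu=1$, put $l=1$. Furthermore:
\begin{itemize}
\item[(i)] every relation has degrees $(nk,mk)$ with $l\mid k$;
\item[(ii)] there is a real relation of degrees $(nl,ml)$;
\item[(iii)] for any relation $(A,B)$ as in {\rm(ii)}, we have $P_1=U\circ A$ and $P_2=U\circ B$
for some $U\in\R[z]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D=m\deg P_1=n\deg P_2$. Then $t=P_1(x)^{-1/D}$ is a local coordinate at $z=\infty$. A branch
of $P_1(X)^{-1/\deg P_1}$ is a local coordinate at $X=\infty$ and equals $t^m$ at $X=x$, so $x$ is
a meromorphic function of $t^m$. Likewise $y$ is a function of $t^n$. Hence $z\in\C(x,y)$ is a
function of $t^{\gcd(m,n)}$. As $z$ has a simple pole, $\gcd(m,n)=1$.

For a relation $(A,B)$ we have $m\deg A=n\deg B$, so the degrees are $(nk,mk)$ for some $k$. At
every pole, $\zeta_\xi^k$ is the ratio of the leading coefficients of $A$ and $B$. This shows that
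$l$ is well defined and proves (i).

Let $P_1,P_2$ have degrees $nk,mk$. Divide them by their leading coefficients and extract $k$-th
roots at infinity. We obtain convergent Laurent series $f=X^n+\cdots$ and $g=Y^m+\cdots$ with real
coefficients. Near a pole $\xi$ the $k$-th power of $g(y)/f(x)$ is constant, so
\begin{equation}\label{fg}
g(y)=\zeta_\xi f(x)\quad\text{near }\xi .
\end{equation}
The number $\zeta=\zeta_\xi^l$ does not depend on $\xi$, and is therefore real. The rational
function $[g^l](y)-\zeta[f^l](x)$ is finite away from the poles of $x$, and by \eqref{fg} it
vanishes at each of them. So it is zero, which proves (ii). Since $y$ has degree
$[\C(z):\C(x)]=\nu m$ over $\C(x)$, this relation also gives $l\ge\nu$.

Finally, by (i), subtracting a real multiple of a suitable $(A^j,B^j)$ from a real relation leaves
either a real relation of smaller degree or a pair of equal constants. Now (iii) follows by
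induction.
\end{proof}

For a relation as in (ii), the curve $A(X)=B(Y)$ is reducible exactly when $l>\nu$, that is, when
$l\ge3$. The following proposition disposes of this case.

\begin{proposition}\label{big}
If $l\ge3$, then $x$ and $y$ are harmonics.
\end{proposition}

\begin{proof}
Here $\nu=2$. Let $\xi$ be either pole and $\eta$ the other one. With $f,g$ as in \eqref{fg},
write $f=[f]+\varphi$ and $g=[g]+\psi$, and set
$$s_\xi=[g](y)-\zeta_\xi[f](x),\qquad h=s_0s_\infty .$$
By \eqref{fg}, near $\xi$ we have
\begin{equation}\label{ss}
s_\xi=\zeta_\xi\varphi(x)-\psi(y),\qquad s_\eta\sim(\zeta_\xi-\zeta_\eta)x^n,
\end{equation}
where $\sim$ means that the ratio tends to $1$. Thus $s_\xi$ vanishes at $\xi$, while $s_\eta$ has
a pole of order $mn$ there. So $h$ is a non-zero Laurent polynomial whose poles have order less
than $mn$. Both $[f](x)$ and $[g](y)$ are linear combinations of $s_0$ and $s_\infty$ with
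non-zero coefficients. By Lemma \ref{pell}, it is therefore enough to show that $h$ is constant.

Suppose it is not. Since $y$ is integral over $\C[x]$ and of degree $2m$ over $\C(x)$, we can
write $h$ as a linear combination of monomials $x^iy^j$ with $j<2m$. Let $\delta>0$ be the largest
weight $im+jn$ that occurs. The weight determines $j$ modulo $m$, so the terms of weight $\delta$
add up to
$$x^iy^j\,(c+c'y^m/x^n),\qquad im+jn=\delta,\quad 0\le j<m,\quad (c,c')\ne(0,0).$$
As $\zeta_0\ne\zeta_\infty$, the bracket has a non-zero limit at one of the poles at least, and
there $h$ has a pole of order $\delta$. Hence $\delta<mn$. No monomial of such weight is divisible
by $y^m$ or $x^n$, so $c'=0$, $i<n$, and
\begin{equation}\label{hh}
h\sim c\,x^iy^j\quad\text{at both poles, with the same constant }c .
\end{equation}

It follows that $s_\xi$ vanishes at $\xi$ to order $mn-\delta<mn$. The orders of vanishing of
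$\varphi(x)$ and $\psi(y)$ at $\xi$ do not depend on $\xi$, and are infinite or divisible by $m$
and $n$ respectively. By \eqref{ss} the smaller one is less than $mn$, so they are different.
According as the first or the second is smaller, let $\lambda X^{-r}$ be the leading term of
$\varphi$, or $\lambda Y^{-r}$ that of $\psi$. Then \eqref{ss} gives, at each pole $\xi$,
$$h\sim\lambda\,\zeta_\xi(\zeta_\xi-\zeta_\eta)\,x^{n-r}
\qquad\text{or}\qquad
h\sim-\lambda\,\zeta_\xi^{-1}(\zeta_\xi-\zeta_\eta)\,y^{m-r}.$$
Since $i<n$ and $j<m$, comparing orders shows that the monomial here is the monomial $x^iy^j$ of
\eqref{hh}. Its coefficient is therefore unchanged when $\xi$ and $\eta$ are interchanged. In both
cases this says that $\zeta_0=-\zeta_\infty$, that is, $l=2$. This is a contradiction.
\end{proof}

\section{Double decompositions and critical points}

In the next three lemmas we assume that $l=\nu$. Fix a real relation $(A,B)$ as in Lemma
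\ref{min}(ii), and put
$$L=A(x)=B(y),\qquad N=\deg A=\deg y=\nu n,\qquad M=\deg B=\deg x=\nu m .$$
Let $\Omega$ be $\C$ if $\nu=1$, and $\C\setminus\{0\}$ if $\nu=2$. Zeros of derivatives are
always counted with multiplicity. We shall use two elementary facts.
\begin{itemize}
\item If $F$ is one of $x,y,L$, then $F'$ has $\deg F+\nu-2$ zeros in $\Omega$.
\item If a polynomial $F$ has $k$ distinct roots, then $F'$ has $\deg F-k$ zeros among these
roots and $k-1$ zeros elsewhere.
\end{itemize}
For $\alpha,\beta\in\C$, let $a=a(\alpha)$ be the multiplicity of $\alpha$ as a root of
$A-A(\alpha)$, and let $b=b(\beta)$ be that of $\beta$ as a root of $B-B(\beta)$. A point
$z\in\Omega$ lies \emph{over} $(\alpha,\beta)$ if $x(z)=\alpha$ and $y(z)=\beta$.

\begin{lemma}\label{count}
If $A(\alpha)=B(\beta)$, then at most $\gcd(a,b)$ points lie over $(\alpha,\beta)$, and the orders
of $y-\beta$ at these points add up to $a$. Moreover, summing over all such pairs,
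\begin{align}
\sum\bigl(a-\gcd(a,b)\bigr)&\le N+\nu-2,\label{ra}\\
\sum\bigl(b-\gcd(a,b)\bigr)&\le M+\nu-2.\label{rb}
\end{align}
\end{lemma}

\begin{proof}
Since $z\in\C(x,y)$, for all but finitely many $\beta$ the $N$ solutions of $y(z)=\beta$ give $N$
distinct values of $x$. These are roots of $A-B(\beta)$. So, up to the leading coefficient of $A$,
$$A(X)-B(\beta)=\prod_{y(z)=\beta}(X-x(z)).$$
By continuity this holds for every $\beta$, if solutions are counted with multiplicity. Thus the
orders of $y-\beta$ over $(\alpha,\beta)$ add up to $a$. Each of them is a multiple of
$a/\gcd(a,b)$, because $a\ord(x-\alpha)=b\ord(y-\beta)$. Hence there are at most $\gcd(a,b)$
points over $(\alpha,\beta)$, and they carry at least $a-\gcd(a,b)$ zeros of $y'$. This proves
\eqref{ra}, and \eqref{rb} is symmetric.
\end{proof}

Call $\alpha$ a \emph{degenerate} point of $A$ if some prime divides $a(\alpha)$ and the
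multiplicities of all roots of $B-A(\alpha)$. Degenerate points of $B$ are defined in the same way.

\begin{lemma}\label{deg}
If both $A$ and $B$ have degenerate points, then $\nu=2$ and $x,y$ are harmonics.
\end{lemma}

\begin{proof}
By hypothesis $A-c_1=A_0^p$ and $B-c_2=B_0^q$ for some complex polynomials $A_0,B_0$ and primes
$p,q$. In addition, $B-c_1$ has a root of multiplicity divisible by $p$, and $A-c_2$ has a root of
multiplicity divisible by $q$.

Suppose that $c_1\ne c_2$. Then $L'$ has at least $(1-1/p)\deg L+(1-1/q)\deg L$ zeros in $\Omega$,
which forces $\nu=p=q=2$. So $(A_0(x)+B_0(y))(A_0(x)-B_0(y))=c_2-c_1$, and Lemma \ref{pell}
applies to both $x$ and $y$.

It remains to exclude $c_1=c_2$. We may assume that $c_1=c_2=0$ and, by symmetry, that $N\ge M$.
The polynomial $A$ is not a $q$-th power and $B$ is not a $p$-th power, since otherwise extracting
roots would give a relation of smaller degree. In particular, $p\ne q$ and $B$ has at least two
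distinct roots. So $B$ has a critical point $\beta$ with $B(\beta)\ne0$.

Let $A$ have $k$ distinct roots, of which $j\ge1$ have multiplicity prime to $q$. Each of these
$j$ roots contributes at least $(1-1/q)M\ge M/2$ to \eqref{rb}. Since $A'$ has only $k-1$ zeros
away from the roots of $A$, the polynomial $A-B(\beta)$ has at least $N-2(k-1)$ simple roots. Each
of them, paired with $\beta$, contributes at least $1$. Therefore
$$jM/2+N-2(k-1)\le M .$$
As $k\le N/p\le N/2$, this gives $j=1$. The other $k-1$ roots of $A$ then have multiplicity at
least $pq\ge6$, so $k-1<N/6$. The inequality now yields $2N/3<M/2$, contrary to $N\ge M$.
\end{proof}

Call a critical point $\alpha$ of $A$ \emph{tight} if exactly one root of $B-A(\alpha)$ has
multiplicity not divisible by $a(\alpha)$.

\begin{lemma}\label{tight}
Assume that $A$ has no degenerate points.
\begin{itemize}
\item[(i)] At most $\nu-1$ critical points of $A$ are not tight. If $\alpha$ is such a point, then
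$a=2$ and $B-A(\alpha)$ has exactly two roots of odd multiplicity.
\item[(ii)] If $\alpha$ is tight, then $a$ is prime to $M$, and $B'$ has at least $(1-1/a)(M-1)$
zeros among the roots of $B-A(\alpha)$. In case of equality, one of these roots is simple and the
others have multiplicity $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be a critical point of $A$. As it is not degenerate, $B-A(\alpha)$ has at least one
root with $a\nmid b$. Each such root contributes $a-\gcd(a,b)\ge a/2$ to \eqref{ra}. If there is
only one, then $\gcd(a,b)=1$ by non-degeneracy, and $\alpha$ contributes $a-1$. Otherwise $\alpha$
contributes at least $a$. Equality then requires exactly two such roots, both with
$\gcd(a,b)=a/2$, and non-degeneracy gives $a=2$. Since $\sum_\alpha(a-1)=N-1$, assertion (i)
follows from \eqref{ra}.

If $\alpha$ is tight and $b$ is the exceptional multiplicity, then $M\equiv b\pmod a$, so
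$\gcd(a,M)=1$. Moreover, $B-A(\alpha)$ has at most $1+(M-1)/a$ distinct roots, with equality only
in the case described. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We are free to interchange $x$ and $y$, to replace either of them by a real affine image, and to
make a real affine change of $z$ (if $\nu=1$) or a translation of $\theta$ (if $\nu=2$). These
changes are absorbed by $\mu_1,\mu_2$ and $W$, and they preserve $l$ by Lemma \ref{min}(i),(ii).
By Lemma \ref{min}(iii), it suffices to bring $(x,y)$ to the form $(v_1,v_2)$ for one of the four
identities, with $(A_1,A_2)$ of degrees $(nl,ml)$. In each case below, the degrees can be read off
from the identity.

\smallskip
\emph{Case 1: $\nu=2$ and $x,y$ are harmonics.} We may take $x=\cos(m\theta+\gamma)$ and
$y=\cos n\theta$ with $\gamma\in\R$. Then $\zeta_0/\zeta_\infty=e^{2in\gamma}$, so
$\gamma=j\pi/(nl)$ with $\gcd(j,l)=1$. Choose an integer $t$ with $tm\equiv1\pmod n$. Translating
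$\theta$ by $t\pi/n$ and changing the signs of $x,y$ as needed replaces $j$ by $j+l$. One of $j$
and $j+l$ is odd. Reducing modulo $2nl$, we may thus assume that $j=2s+1$ with $0\le s<nl$. This
is (2b).

\smallskip
Assume from now on that Case 1 does not hold. By Proposition \ref{big} we have $l=\nu$, so the
notation and lemmas of this section apply.

\smallskip
\emph{Case 2: $m=1$ or $n=1$.} Say $n=1$. If $\nu=1$, we may take $y=z$, which is (1a) with $n=1$,
$r=0$, $R=x$. If $\nu=2$, we may take $y=\sin\theta$. As $A$ is quadratic, after a translation of
$x$ we have $x^2\in\R[\sin\theta]$. Write $x=S_0(\sin\theta)+\cos\theta\,S(\sin\theta)$ with
$S_0,S\in\R[z]$. Then $S_0S=0$, and $S\ne0$ because $\C(y)\ne\C(z)$. This is (2a).

\smallskip
In the remaining cases $m,n\ge2$. By Lemma \ref{deg}, we may assume that $A$ has no degenerate
points.

\smallskip
\emph{Case 3: $\nu=1$.} All critical points of $A$ are tight. For a critical value $c$ of $A$, let
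$a_c$ be the largest multiplicity of a root of $A-c$. Since $\deg B'=M-1>0$, Lemma \ref{tight}(ii)
gives
\begin{equation}\label{orb}
\sum_c(1-1/a_c)\le1 .
\end{equation}
So $A$ has one or two critical values.

Suppose there is one, $c$. Then $A-c$ has a single root, which is real, and we may take
$A=\lambda X^n+c$. Since $0$ is tight, $B-c$ has a root $\beta$ of multiplicity prime to $n$. By
Lemma \ref{count}, a single point $z_0$ lies over $(0,\beta)$, and $y-\beta$ vanishes there to
order $n=\deg y$. As the only critical point of $y$, the point $z_0$ is real, so we may take
$y=z^n$. Then $x^n\in\R[z^n]$. For $\omega^n=1$, the ratio $x(\omega z)/x(z)$ is therefore
constant, and equal to $\omega^m$. Thus $x=z^rR(z^n)$ with $R\in\R[z]$ and $r\equiv m\pmod n$.
This is (1a).

Suppose there are two, $c_1$ and $c_2$. Then equality holds in \eqref{orb}. So all critical points
of $A$ have multiplicity $2$, and each $B-c_j$ has one simple root, its other roots being double.
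The polynomial $(A-c_1)(A-c_2)$ has $N-1$ double roots, hence exactly two simple ones. Now consider
the real polynomial $(L-c_1)(L-c_2)$. A root of it lying over $(\alpha,\beta)$ has even
multiplicity unless $a=b=1$. There are exactly two pairs with $a=b=1$, and by Lemma \ref{count}
each gives one simple root. These two roots are real or conjugate, so after a real affine change
of $z$,
$$(L-c_1)(L-c_2)=(z^2-\eps)\,G^2(z),\qquad \eps=\pm1,\quad G\in\C[z].$$
Substitute $z=(u+\eps/u)/2$, so that $z^2-\eps=(u-\eps/u)^2/4$. With $c=(c_1+c_2)/2$ we get
$$(L-c)^2-H^2=(c_1-c_2)^2/4$$
for a Laurent polynomial $H$ in $u$. By Lemma \ref{pell}, applied with $s,t=(L-c\pm H)/2$, both
$x$ and $y$ are harmonics in $u$. Being invariant under $u\mapsto\eps/u$, they are affine images
of $T_{m,\eps}(z)$ and $T_{n,\eps}(z)$. The affine maps are real because all these polynomials are
real. This is (1b).

\smallskip
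\emph{Case 4: $\nu=2$.} We show that this case does not occur. Since $l=2$, we have
$\overline{\zeta_\infty}=\zeta_0=-\zeta_\infty$. So $\zeta_\infty^2$, which is the ratio of the
leading coefficients of $A$ and $B$, is negative. Both degrees are even. Changing the sign of the
relation if necessary, we may assume that $A$ has a minimum $c_0$ on $\R$ and $B$ has a maximum
$c_*$. Both are attained at points of even multiplicity. For real $\theta$ we have
$c_0\le L\le c_*$, so $c_0<c_*$.

Since $M$ is even, tight points have odd multiplicity. A minimum point of $A$ is therefore the
unique critical point that is not tight. By Lemma \ref{tight}(i), it has multiplicity $2$, and
$B-c_0$ has exactly two roots of odd multiplicity. So $B'$ has at least $M/2-1$ zeros among the
roots of $B-c_0$.

As $N>2$, the polynomial $A-c_0$ has a second root, and so $A$ has a critical value $c_1\ne c_0$.
It is taken at a tight point, of multiplicity at least $3$. By Lemma \ref{tight}(ii),
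$$\left(\frac M2-1\right)+\frac23(M-1)\le M-1,$$
that is, $M\le4$. Since $M=2m\ge4$, equality holds throughout. Hence $B$ has no critical values
other than $c_0$ and $c_1$, and the roots of $B-c_1$ have multiplicities $1$ and $3$. Thus $B-c$
has no root of even multiplicity for any $c\ne c_0$. Taking $c=c_*$ gives a contradiction.
\end{proof}

The multiplicities reached at the end of Case 4 are those of the sporadic pair $A=(X^2-1)^3$,
$B=3Y^4-4Y^3$ of the complex classification \cite{bt,pak}. For that pair the leading coefficients
have the same sign.

\begin{thebibliography}{99}

\bibitem{bilu} Yu. Bilu, \emph{Quadratic factors of $f(x)-g(y)$}, Acta Arith. 90 (1999), 341--355.

\bibitem{bt} Yu. Bilu, R. Tichy, \emph{The Diophantine equation $f(x)=g(y)$}, Acta Arith. 95
(2000), 261--288.

\bibitem{cgm} A. Cima, A. Gasull, F. Ma\~nosas, \emph{A simple solution of some composition
conjectures for Abel equations}, J. Math. Anal. Appl. 398 (2013), 477--486.

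\bibitem{en} H. Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. 63 (1941), 249--255.

\bibitem{fr1} M. Fried, \emph{The field of definition of function fields and a problem in the
reducibility of polynomials in two variables}, Illinois J. Math. 17 (1973), 128--146.

\bibitem{fr2} M. Fried, \emph{On a theorem of Ritt and related Diophantine problems}, J. Reine
Angew. Math. 264 (1973), 40--55.

\bibitem{ggl} J. Gin\'e, M. Grau, J. Llibre, \emph{Universal centres and composition conditions},
Proc. London Math. Soc. 106 (2013), 481--507.

\bibitem{hi} W. Hindes, \emph{Counting points of bounded height in monoid orbits}, with an
appendix by U. Zannier, arXiv:2006.08563.

\bibitem{kl} D. Kozen, S. Landau, \emph{Polynomial decomposition algorithms}, J. Symbolic Comput.
7 (1989), 445--456.

\bibitem{pak} F. Pakovich, \emph{Prime and composite Laurent polynomials}, Bull. Sci. Math. 133
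(2009), 693--732.

\bibitem{trig} F. Pakovich, \emph{On decompositions of trigonometric polynomials}, Israel J. Math.
217 (2017), 337--353; arXiv:1307.5594.

\bibitem{int} F. Pakovich, \emph{On intersections of function fields}, arXiv:2603.29609.

\bibitem{pm} F. Pakovich, M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc.
London Math. Soc. 99 (2009), 633--657.

\bibitem{ritt} J. F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. 23
(1922), 51--66.

\bibitem{za} U. Zannier, \emph{Ritt's second theorem in arbitrary characteristic}, J. Reine Angew.
Math. 445 (1993), 175--203.

\bibitem{zieve} M. Zieve, \emph{Decompositions of Laurent polynomials}, arXiv:0710.1902.

\bibitem{zm} M. Zieve, P. M\"uller, \emph{On Ritt's polynomial decomposition theorems},
arXiv:0807.3578.

\end{thebibliography}
\end{document}
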